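\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm-A}{Theorem~\ref{thm-A}}
\newtheorem*{cor-B}{Corollary~\ref{cor-B}}
\newtheorem*{thm-C}{Theorem~\ref{thm-C}}
\newtheorem*{thm-D}{Theorem~\ref{thm-D}}
\numberwithin{equation}{section}

\begin{document}
\title{Vanishing derivative beyond the Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

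\begin{abstract}
We show that a homeomorphism, or more generally a light map, of an $n$-dimensional compact metric space embeds in $\R^{2n+1}$ with vanishing derivative everywhere if and only if all its periodic orbits are attracting. The case $n=0$ is due to Gangloff and Oprocha. The dimension $2n+1$ is optimal and lightness cannot be omitted. We also characterize the maps of arbitrary compact metric spaces that are locally radially shrinking in some equivalent metric, and we show that in infinite dimension a periodic point free homeomorphism may admit no such metric.
\end{abstract}
\maketitle

\section{Introduction}
Our subject is the following question.
\begin{que}\label{q}
Which dynamical systems on compact metric spaces are conjugate to systems with vanishing derivative everywhere?
\end{que}
The question goes back to fixed point theory. A map $f$ of a metric space $(X,d)$ into itself
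\begin{itemize}
\item has \emph{vanishing derivative} if $d(f(x),f(y))=o(d(x,y))$ as $y\to x$, for every $x\in X$;
\item is \emph{locally radially shrinking}, or has (LRS), if for each $x$ there is $\eps_x>0$ such that $d(f(x),f(y))<d(x,y)$ whenever $0<d(x,y)<\eps_x$.
\end{itemize}
The first property implies the second, and both are void at isolated points. Edelstein \cite{Edel} showed that on a compact space (LRS) forces a periodic point if $\eps_x$ does not depend on $x$. Edrei \cite{Edrei} conjectured that a surjection of a compact space satisfying the non-strict form of (LRS) is a local isometry, and Williams \cite{Will} gave counterexamples.

In 2016 Ciesielski and Jasi\'nski \cite{CJ1} embedded the $2$-adic odometer in $\R$ with vanishing derivative. Boro\'nski, Kupka and Oprocha did the same for all odometers and some other Cantor systems \cite{BKO1}, and then for all minimal Cantor systems \cite{BKO2}. The strongest result known to us is that of Gangloff and Oprocha \cite{GO}: a zero-dimensional system embeds in $\R$ with vanishing derivative if and only if all its periodic orbits are attracting. All these constructions rest on clopen partitions and on the gaps between their elements.

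Our main result holds in every finite dimension. Recall that a map is \emph{light} if its fibers are totally disconnected. Homeomorphisms are light, and so are all maps of zero-dimensional spaces.

\begin{thm-A}
Let $T$ be a light continuous self-map of a compact metric space $X$ with $\dim X\le n$. Then $(X,T)$ embeds in $\R^{2n+1}$ with vanishing derivative if and only if all its periodic orbits are attracting. The embedded map extends to a differentiable surjection of $\R^{2n+1}$ whose derivative is zero on the copy of $X$.
\end{thm-A}

Thus the dynamics costs nothing beyond the Menger--N\"obeling dimension needed to embed the space. This dimension cannot be lowered, and without lightness there may be no such embedding in any Euclidean space (Proposition~\ref{prop:sharp}).

Ciesielski and Jasi\'nski proved that a pointwise contractive map of a compact, rectifiably path connected space has a fixed point \cite{CJ2}. They asked whether a pointwise contractive or (LRS) map of a compact connected, or path connected, space must have a periodic point \cite{CJ3}. The answer is negative.

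\begin{cor-B}
There is a simple closed curve in $\R^3$ which carries a minimal homeomorphism with vanishing derivative.
\end{cor-B}

If the target is not required to be Euclidean, we answer Question~\ref{q} with no assumption on the space or the map. We call a compact set \emph{transient} if it contains no forward orbit.

\begin{thm-C}
For a continuous self-map $T$ of a compact metric space $X$ the following are equivalent:
\begin{enumerate}
\item $T$ has (LRS) in some equivalent metric;
\item $(X,T)$ embeds in a Hilbert space with vanishing derivative;
\item all periodic orbits are attracting, and the set of nonperiodic points is the union of an increasing sequence of transient sets.
\end{enumerate}
If $\dim X<\infty$, then the second half of (3) follows from the first.
\end{thm-C}

One might hope that periodic orbits are always the only obstruction. This is false in infinite dimension.

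\begin{thm-D}
There is an isometry of a compact connected metric space, all of whose orbit closures are $2$-adic odometers, which has (LRS) in no equivalent metric.
\end{thm-D}

From \cite{BKO1,BKO2,GO} we take the idea of shrinking along finite towers, arranged so that each point is exceptional at only finitely many stages. In place of gaps we use general position and the corrugations of Nash and Kuiper. The system in Theorem~\ref{thm-D} is of the kind introduced by Dranishnikov and Levin \cite{DL} for the shift embedding problem, and we need a simultaneous version of their Borsuk--Ulam theorem.

\section{Preliminaries}
A \emph{system} $(X,T)$ is a continuous self-map $T$ of a compact metric space $(X,d)$. For a map $F$ from $X$ to a normed space we write
\[
F[x,y]=|F(x)-F(y)|,\qquad \|F\|=\sup_x|F(x)|.
\]
The system \emph{embeds with vanishing derivative} in that space if there is a topological embedding $\Phi$ such that $\Phi[Tx,Ty]=o(\Phi[x,y])$ as $y\to x$, for every $x$. By $\dim$ we mean covering dimension; see \cite{Eng} for its standard properties.

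\subsection{Differentiable extensions}
The following case of Whitney's construction replaces the theorem of Jarn\'{\i}k used in \cite{BKO1}.

\begin{lem}\label{lem:ext}
If $C\subset\R^N$ is compact and $f\colon C\to C$ has vanishing derivative, then $f$ extends to a differentiable surjection $F\colon\R^N\to\R^N$ with $DF=0$ on $C$.
\end{lem}
\begin{proof}
Take a smooth locally finite partition of unity $(\psi_i)$ on $\R^N\setminus C$ with $\diam\supp\psi_i\le\dist(\supp\psi_i,C)$. Let $x_i\in C$ be nearest to $\supp\psi_i$ and put $F=\sum\psi_if(x_i)$ off $C$. If $x\in C$ and $u\in\supp\psi_i$, then $|x_i-x|\le3|u-x|$. Hence $DF(x)=0$. Finally, modify $F$ smoothly away from $C$ so that it is the identity outside a ball. It is then surjective.
\end{proof}

\subsection{Attracting periodic orbits}
Let $\Per$ be the set of periodic points and $\Per_m$ the set of those of period at most $m$. A periodic orbit $O$ is \emph{attracting} if $\dist(T^kx,O)\to0$ uniformly on some open neighborhood of $O$.

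\begin{lem}\label{lem:lyap}
Suppose that all periodic orbits are attracting. Then each $\Per_m$ is finite, and there are continuous functions $\ell_z\colon X\to[0,1]$, $z\in\Per$, such that $\ell_z^{-1}(0)=\{z\}$, the sets $\{\ell_z<1\}$ are pairwise disjoint, and for every $k$
\[
\ell_{Tz}(Ty)=O(\ell_z(y)^k)\quad\text{as }y\to z.
\]
\end{lem}
\begin{proof}
The attracted neighborhoods $U_O$ of distinct orbits are disjoint, so the compact set $\Per_m$ is discrete. Fix $O$ and let $\delta_k=\sup_{x\in U_O}\dist(T^kx,O)$. As in converse Lyapunov theorems, choose a continuous strictly increasing $\beta$ with $\beta(0)=0$ and $\beta(\delta_k)\le8^{-k}$, and put
\[
v(x)=\sum_{k\ge0}4^k\beta(\dist(T^kx,O)).
\]
Then $v$ is continuous on $U_O$, vanishes exactly on $O$, and $v\circ T\le v/4$ near $O$. Choose disjoint neighborhoods in $U_O$ of the points $z\in O$. Let $\ell_z$ equal $\exp(-e^{1/v})$ near $z$, equal $1$ outside the neighborhood of $z$, and be positive off $z$.
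\end{proof}

\subsection{Transient sets}
A compact set $K$ is transient if and only if it contains no minimal set, and also if and only if $\bigcap_{i<h}T^{-i}K=\emptyset$ for some $h$. The last condition shows that small closed neighborhoods of transient sets are transient.

We use Gutman's marker theorem \cite{Gut}: \emph{if $S$ is a periodic point free homeomorphism of a finite-dimensional compact metric space, then for each $q$ there is an open set $U$ whose iterates cover the space and such that $U\cap S^{-i}U=\emptyset$ for $0<i<q$.}

\begin{lem}\label{lem:exh}
If $\dim X<\infty$ and all periodic orbits are attracting, then $X\setminus\Per$ is the union of transient sets $K_1\subset K_2\subset\cdots$ such that $\ell_z\ge2^{-m}$ on $K_m$ for all $z\in\Per$.
\end{lem}
\begin{proof}
Let $X'$ be the complement of the basins of all periodic orbits and let $Y=\bigcap_kT^kX'$. This compact set contains all infinite minimal sets and no periodic points, and $TY=Y$. Call a relatively open subset of $Y$ \emph{sweeping} if it meets every forward orbit in $Y$.

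The natural extension of $(Y,T)$ is finite-dimensional and periodic point free, so the marker theorem applies to it. Each of its open sets is an increasing union of open cylinders depending on one coordinate. By compactness the marker can be taken to be such a cylinder. Projecting to that coordinate, we obtain for each $q$ a sweeping set $U\subset Y$ with $U\cap T^{-i}U=\emptyset$ for $0<i<q$.

Let $B$ be sweeping. There is $r$ such that $B$ meets every orbit segment of $r$ points in $Y$. Take $U$ as above with $q=2r$. Then
\[
B\cap\bigcup_{0\le i<r}T^{-i}U\qquad\text{and}\qquad B\cap\bigcup_{r\le i<2r}T^{-i}U
\]
are disjoint sweeping subsets of $B$. Repeating this, we get pairwise disjoint sweeping sets $B_1,B_2,\dots$ (empty if $Y=\emptyset$). Enlarge them to the pairwise disjoint open sets $B'_k=\{x\in X:\dist(x,B_k)<\dist(x,Y\setminus B_k)\}$. The sets
\[
K_m=X\setminus\Bigl(\bigcup_{k\ge m}B'_k\cup\bigcup_{z\in\Per}\{\ell_z<2^{-m}\}\Bigr)
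\]
are compact, contain no minimal set, and increase to $X\setminus\Per$.
\end{proof}

\section{(LRS) and vanishing derivative in Hilbert space}

\begin{thm}\label{thm-C}
For a continuous self-map $T$ of a compact metric space $X$ the following are equivalent:
\begin{enumerate}
\item $T$ has (LRS) in some equivalent metric;
\item $(X,T)$ embeds in a Hilbert space with vanishing derivative;
\item all periodic orbits are attracting, and the set of nonperiodic points is the union of an increasing sequence of transient sets.
\end{enumerate}
If $\dim X<\infty$, then the second half of (3) follows from the first.
\end{thm}
\begin{proof}
The last assertion is Lemma~\ref{lem:exh}, and (2) clearly implies (1).

\smallskip
$(1)\Rightarrow(3)$. Assume (LRS) for $d$ and let $O$ be a periodic orbit. For small $\eps$, the map $T$ strictly decreases $\dist(\cdot,O)$ on $U\setminus O$, where $U=\{\dist(\cdot,O)\le\eps\}$. The compact set $A=\bigcap_kT^kU$ satisfies $TA=A$. Considering its point farthest from $O$ gives $A=O$, so $O$ is attracting.

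The sets
\[
A_m=\{x: d(Tx,Ty)\le d(x,y)\text{ whenever }d(x,y)<1/m\}
\]
are closed and increase to $X$. Suppose that $x$ lies in an infinite minimal subset of $A_m$. Choose $k$ with $0<d(x,T^kx)<\min\{\eps_x,1/m\}$. The sequence $d(T^jx,T^{j+k}x)$, $j\ge0$, is nonincreasing and drops at the first step. This contradicts the recurrence of $x$. Hence the sets $A_m\setminus\bigcup_z\{\ell_z<2^{-m}\}$ are transient, and they increase to $X\setminus\Per$.

\smallskip
$(3)\Rightarrow(2)$. We first adapt the metric to the periodic points $z_1,z_2,\dots$. Any $f\in C(X)$ can be made constant near every $z_i$ by adding functions of norm at most $\eps2^{-i}$ supported in the disjoint sets $\{\ell_{z_i}<1\}$. So there is a dense sequence $(f_j)$ in $C(X)$ of functions constant near each periodic point. Choose $c_j>0$ such that $c_j\|f_j\|\le2^{-j}$ and $c_jf_j[z_i,y]\le2^{-j}\ell_{z_i}(y)$ for all $y$ and all $i\le j$. Then
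\[
\Phi_0=(c_jf_j)_j\oplus(2^{-i}\ell_{z_i})_i
\]
embeds $X$ in a Hilbert space, and we may assume that $d(x,y)=\Phi_0[x,y]$. Near $z\in\Per$ the distance $d(z,y)$ is comparable to $\ell_z(y)$. Hence
\begin{equation}\label{eq:flat}
d(Tz,Ty)=O(d(z,y)^k)\quad\text{for all }z\in\Per\text{ and all }k.
\end{equation}

Call a continuous map $F$ into a Hilbert space \emph{tame} if for each $z\in\Per$ there is $\alpha>0$ with $F[z,y]=O(d(z,y)^\alpha)$. By Schoenberg's theorem \cite{Sch}, every Hilbert space admits a map $s$ into a Hilbert space with $|s(u)-s(u')|=|u-u'|^{1/2}$. Tameness is preserved by $F\mapsto F\circ T$, by $F\mapsto s\circ F$, by finite direct sums and by multiplication by Lipschitz functions.

Let $K_m$ be the sets in (3). Choose a Lipschitz function $\chi_m$ which equals $1$ on a neighborhood $L_m$ of $K_m$ and whose support is transient and misses $\Per_m$. Given $\Psi_m=\Phi_0\oplus\dots\oplus\Phi_{m-1}$, put
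\[
\Theta_0=\chi_m\cdot(s\circ\Psi_m\circ T),\qquad \Theta_{j+1}=m\chi_m\cdot(\Theta_j\circ T),\qquad \Phi_m=\eps_m\bigoplus_{j\ge0}\Theta_j.
\]
The sum is finite by transience, so $\Phi_m$ is tame. It vanishes near $\Per_m$. We take $\eps_m>0$ so small that $\|\Phi_m\|\le2^{-m}$ and
\begin{align}
\Phi_m[Tx,Ty]&\le2^{-m}d(x,y)&&(x\in K_m,\ y\notin L_m),\label{eq:far}\\
\Phi_m[z,y]&\le2^{-m}d(z,y)&&(z\in\Per_m,\ y\in X).\label{eq:per}
\end{align}
For $x,y\in L_m$ the definitions give
\begin{equation}\label{eq:near}
\Phi_m[Tx,Ty]\le\tfrac1m\Phi_m[x,y],\qquad \Psi_m[Tx,Ty]\le\eps_m^{-2}\Phi_m[x,y]^2.
\end{equation}

The map $\Phi=\bigoplus_{m\ge0}\Phi_m$ is an embedding with $\Phi[x,y]\ge d(x,y)$. It is tame by \eqref{eq:per}, so by \eqref{eq:flat} the derivative vanishes at periodic points. If $x\in K_m$ and $y\in L_m$, then for each index $k\ge m$ either \eqref{eq:far} or \eqref{eq:near} applies, and
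\[
\Phi[Tx,Ty]^2\le\eps_m^{-4}\Phi[x,y]^4+\Bigl(m^{-2}+\sum_{k\ge m}4^{-k}\Bigr)\Phi[x,y]^2.
\]
Letting $y\to x$ and then $m\to\infty$ shows that the derivative vanishes at $x$.
\end{proof}

\section{Stretching diffeomorphisms}
The preceding proof adds new coordinates at every stage. In a fixed Euclidean space we crumple the image instead. Put $N=2n+1$ and let $\Diff$ be the group of smooth compactly supported diffeomorphisms of $\R^N$. If $g\in\Diff$ and $|Dg\,v|\ge c|v|$ everywhere, then $|g(u)-g(u')|\ge c|u-u'|$, by the mean value inequality for $g^{-1}$.

A \emph{sheet} is the image of an affine $n$-plane under an element of $\Diff$. A compact set is \emph{$k$-thin} if it lies in a union of $k$ sheets, and \emph{thin} if it is $k$-thin for some $k$. We use the Nash--Kuiper theorem \cite{Nash,Kui}: \emph{a strictly short immersion of a compact Riemannian $n$-disc in $\R^{n+1}$ is a uniform limit of $C^1$ isometric immersions.} The point of the next lemma is that $\Lambda$ depends on neither $Z$ nor $\eps$.

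\begin{lem}\label{lem:stretch}
For $k,M\ge1$ and $1<\mu\le2$ there is $\Lambda=\Lambda(k,M,\mu)\ge1$ such that for every $k$-thin set $Z$ and every $\eps>0$ some $g\in\Diff$ satisfies:
\begin{enumerate}[(i)]
\item $\|g-\id\|\le\eps$, and $g=\id$ outside the $\eps$-neighborhood of $Z$;
\item $\mu^{-1}|v|\le|Dg\,v|\le\Lambda|v|$ everywhere;
\item $|Dg(u)v|\ge M|v|$ for all $u\in Z$ and $v\in\R^N$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat $k=1$. Indeed, write $Z=Z_1\cup\dots\cup Z_k$ with $1$-thin $Z_i$ and take $g=g_k\cdots g_1$, where $g_i$ is chosen for the set $g_{i-1}\cdots g_1(Z_i)$ with parameters $\mu M$, $\mu^{1/k}$, $\eps/k$.

Let $Z$ lie in a sheet $S$, and let $S_0$ be a small bounded neighborhood of $Z$ in $S$. Since $S$ is contractible, it has an orthonormal normal frame. This gives coordinates $(s,w)\in S_0\times\R^{n+1}$, $|w|<\rho$, on a tube around $S_0$. As $\rho\to0$, the ratio of the Euclidean metric to the product Riemannian metric tends uniformly to $1$, so we may estimate derivatives in the latter. Each map below is supported in such a tube and preserves its fibers, so (i) will hold if the tubes are small. Put $\nu=\mu^{1/4}$.

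\emph{Normal stretching by a factor $A>1$.} Fix a radial diffeomorphism $\varphi$ of $\R^{n+1}$, supported in the open unit ball, such that $\varphi(w)=Aw$ near $0$ and the eigenvalues of the symmetric matrices $D\varphi$ lie in $[\nu^{-1},A]$. Let $\chi\colon S_0\to[0,1]$ be smooth, compactly supported and equal to $1$ near $Z$. Put
\[
R(s,w)=\bigl(s,(1-\chi(s))w+\chi(s)\rho\,\varphi(w/\rho)\bigr).
\]
The $w$-derivative of the second component is symmetric with eigenvalues in $[\nu^{-1},A]$, and its $s$-derivative is $O(\rho)$. So for small $\rho$ we have $R\in\Diff$ and $\nu^{-2}|v|\le|DR\,v|\le2A|v|$. Moreover $R(s,w)=(s,Aw)$ on an open set $\Omega\supset Z$.

\emph{Corrugation.} Take $R$ with $A=(1+3M)/(\nu-1)$. Apply the Nash--Kuiper theorem to a tiny embedding of a disc in $S$ containing $S_0$, then rescale and smooth. This gives smooth maps $j\colon S_0\to\R^{n+1}$ with $\|j\|$ arbitrarily small and $2M|v|\le|Dj\,v|\le3M|v|$. (For $n=0$ take $j=0$.) Fix a smooth function $0\le\beta\le1$, compactly supported in $R(\Omega)$ and equal to $1$ near $Z$, and put
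\[
H(s,w)=(s,w+\beta(s,w)j(s)).
\]
For small $\|j\|$ this map is $C^1$-close to the identity on each fiber, so $H\in\Diff$. Off $\Omega$ we have $D(HR)=DR$. On $\Omega$, up to an error tending to $0$ with $\|j\|$, the derivative of $HR$ is
\[
(\dot s,\dot w)\mapsto(\dot s,A\dot w+J\dot s),\qquad J=\beta\,Dj,\quad \|J\|\le3M.
\]
This operator has norm at most $A+3M$, and its inverse has norm at most $1+(1+3M)/A=\nu$. Choose first $\rho$ and then $\|j\|$ small. Then $g_0=HR$ satisfies $\nu^{-2}|v|\le|Dg_0\,v|\le2(A+3M)|v|$ everywhere. At points of $Z$ it stretches vectors tangent to $S$ by at least $2M$, since in the product metric the factor is at least $\sqrt{1+4M^2}$.

Finally, let $R'$ be a normal stretching by the factor $4M$ for the set $g_0(Z)$ in the sheet $g_0(S)$, and put $g=R'g_0$. Then (ii) holds with $\Lambda=16M(A+3M)$. For $u\in Z$, splitting a vector into its parts tangent and normal to $g_0(S)$ gives
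\[
\|Dg(u)^{-1}\|\le\frac1{2M}+\frac{\nu^2}{4M}\le\frac1M.\qedhere
\]
\end{proof}

We now turn a Lipschitz bound into a strong contraction at small scales, with a bounded loss at all other scales.

\begin{prop}\label{prop:exp}
Let $Z$ be thin and let $f\colon Z\to\R^N$ be a continuous map such that no point has all its iterates in $Z$. Let $C\ge1$ and $0<\delta\le1$. There are $g\in\Diff$ with $\|g-\id\|\le\delta$, and $\eta>0$, with the following property. If $(u,w)$ is within $\eta$ of the graph of $f$, $u'\ne u$ and $|w-w'|\le C|u-u'|$, then
\[
Q:=\frac{|g(w)-g(w')|}{|g(u)-g(u')|}\le2\,\frac{|w-w'|}{|u-u'|}+\delta.
\]
If in addition $|u-u'|\le\eta$, then $Q\le\delta$.
\end{prop}
\begin{proof}
We may assume that $Z$ is nonempty and $k$-thin. Put $Z_1=Z$ and $Z_{j+1}=f^{-1}(Z_j)$. These compact sets decrease, so $Z_h\neq\emptyset=Z_{h+1}$ for some $h$. Let $\mu=2^{1/h}$ and define, for $j=1,\dots,h$ in turn,
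\[
M_j=8(C+1)\Lambda_1\cdots\Lambda_{j-1}/\delta,\qquad\Lambda_j=\Lambda(k,M_j,\mu).
\]

We choose maps in the opposite order, starting from $H_{h+1}=\id$ and $\eta_{h+1}=1$. Suppose $H_{j+1}$ and $\eta_{j+1}$ are given. By compactness there is $\tau_j>0$ such that, for $(u,w)$ within $\tau_j$ of the graph of $f$,
\begin{equation}\label{eq:tau}
\dist(w,Z_j)\le\tau_j\ \Longrightarrow\ j<h\text{ and }\dist(u,Z_{j+1})\le\eta_{j+1}.
\end{equation}
Choose $0<\eps_j\le\delta/h$ with $8h\eps_j/\delta\le\min\{\eta_{j+1},\tau_j/(C+1)\}$. Let $g_j$ be given by Lemma~\ref{lem:stretch} for $H_{j+1}(Z_j)$, $M_j$, $\mu$, $\eps_j$, and put $H_j=g_jH_{j+1}$. On $Z_j$ we have $|DH_jv|\ge M_j|v|/2$. So there is $\eta_j>0$ such that
\begin{equation}\label{eq:low}
|H_j(u)-H_j(u')|\ge\tfrac14M_j|u-u'|\quad\text{if }\dist(u,Z_j)\le\eta_j\text{ and }|u-u'|\le\eta_j.
\end{equation}
Put $g=H_1$ and $\eta=\min\{\eta_1,\tau_1,\dots,\tau_h\}$. Any composition of distinct $g_j$ shrinks distances by a factor of at most $2$. In particular \eqref{eq:low} holds for $g$ with the constant $M_j/8$.

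Let $u,u',w,w'$ be as in the statement and put $l=|u-u'|$. Call $j$ \emph{effective} if $l<8h\eps_j/\delta$ and $g_j$ moves $H_{j+1}(w)$ or $H_{j+1}(w')$. If $j$ is not effective, then $g_j$ increases the distance between these two points by at most $\delta l/(4h)$.

Suppose no index is effective. Then $|g(w)-g(w')|\le|w-w'|+\delta l/4$ and $|g(u)-g(u')|\ge l/2$, which gives the first bound. If also $l\le\eta$, then \eqref{eq:low} with $j=1$ gives $Q\le8(C+1)/M_1=\delta$.

Otherwise let $j$ be the largest effective index. Then $|H_{j+1}(w)-H_{j+1}(w')|\le(C+1)l$, so
\[
|g(w)-g(w')|\le\Lambda_1\cdots\Lambda_j(C+1)l.
\]
One of $w,w'$ is within $2\eps_j$ of $Z_j$, hence $\dist(w,Z_j)\le2\eps_j+Cl\le\tau_j$. Also $l\le\eta_{j+1}$. By \eqref{eq:tau} and \eqref{eq:low} we get $|g(u)-g(u')|\ge M_{j+1}l/8$, so $Q\le\delta$.
\end{proof}

\section{Euclidean embeddings with vanishing derivative everywhere}
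Until the end of the proof of Theorem~\ref{thm-A} we assume that $T$ is light, $\dim X\le n$ and $N=2n+1$.

\subsection{Models}
The following notion takes the place of the graph covers of \cite{BKO1,BKO2,GO}. A \emph{model} $\M$ over a compact set $K\subset X$ consists of
\begin{itemize}
\item a finite set $V$ of vertices, colored by $0,\dots,n$;
\item a continuous partition of unity $(\theta_v)_{v\in V}$ on $X$, with $W_v=\{\theta_v>0\}\ne\emptyset$;
\item a set $V^*\subset V$ of \emph{active} vertices and a color preserving map $\sigma\colon V^*\to V$ without periodic points.
\end{itemize}
We require that
\begin{enumerate}
\item[(M1)] the sets $W_v$ of one color are pairwise disjoint;
\item[(M2)] $\theta_{\sigma v}(Tx)=\theta_v(x)$ for $v\in V^*$ and $x\in W_v$;
\item[(M3)] $v\in V^*$ whenever $W_v$ meets $K$.
\end{enumerate}
The \emph{mesh} of $\M$ is $\max\diam W_v$, and its \emph{height} is the largest $j$ for which some $\sigma^jv$ is defined. A model over $K$ is also a model over every compact subset of $K$.

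We identify $V$ with the standard basis of $\R^V$ and extend maps defined on vertices linearly. Let $P$, respectively $P^*$, be the union of all simplices spanned by at most $n+1$ elements of $V$, respectively $V^*$. Then $\theta=(\theta_v)$ maps $X$ into $P$, and
\begin{equation}\label{eq:equiv}
\theta(x)\in P^*,\qquad\theta(Tx)=\sigma\theta(x)\qquad(x\in K).
\end{equation}
Indeed, the vertices $v$ with $x\in W_v$ are active and have distinct colors, and by (M2) their images carry the whole mass of $\theta(Tx)$.

\begin{lem}\label{lem:model}
For every transient $K$ there is $h$ such that, for all $\eps>0$ and all finite $F\subset X$, there is a model over $K$ of height at most $h$ and mesh less than $\eps$ with two further properties: every active $W_v$ lies in the $\eps$-neighborhood of $K$, and each point of $F$ has a neighborhood meeting only one $W_v$.
\end{lem}
\begin{proof}
Fix a transient neighborhood $L$ of $K$ and $h$ with $\bigcap_{i<h}T^{-i}L=\emptyset$. We may assume that $L$ contains the $\eps$-neighborhood of $K$. Write $x\sim y$ if the orbits of $x$ and $y$ have the same first point outside $L$. Equivalently, $T^ix=T^jy$ for some $0\le i,j<h$ such that $x,\dots,T^{i-1}x$ and $y,\dots,T^{j-1}y$ lie in $L$. So $\sim$ is a closed equivalence relation, and the quotient map $\kappa\colon X\to Y$ is onto a compact metrizable space. It maps the $\sigma$-compact set $X\setminus L$ bijectively onto $Y$. Hence $\dim Y\le n$ by the countable sum theorem.

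Each fiber of $\kappa$ lies in a finite union of fibers of iterates of $T$, so it is zero-dimensional. Therefore each point of $Y$ has an open neighborhood whose preimage is a finite disjoint union of open sets of diameter less than $\eps$. Since $\dim Y\le n$, the cover by these neighborhoods has a finite open refinement colored by $0,\dots,n$ in which sets of one color are disjoint. Remove each point of $\kappa(F)$ from all its members but one, and take a partition of unity with closed supports in the resulting sets. Let $p_i$ be the sum of the functions of color $i$, composed with $\kappa$.

Then $\sum p_i=1$, $p_i\circ T=p_i$ on $L$, and near each point of $F$ one of the $p_i$ equals $1$. The set $\{p_i>0\}$ is a finite disjoint union of open sets of diameter less than $\eps$, which we call cells of color $i$. Cells meeting $K$ lie in $L$.

If $p_i(x)>0$, record the cells of color $i$ containing $x,Tx,\dots$, up to and including the first one that misses $K$. This word is well defined and has at most $h$ letters, and it is a locally constant function of $x\in\{p_i>0\}$. Let the vertices of color $i$ be the words $v$ so obtained. Let $\theta_v$ equal $p_i$ on the set of points with word $v$, and $0$ elsewhere. The active vertices are the words with at least two letters, and $\sigma$ deletes the first letter. This model has the required properties.
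\end{proof}

\begin{lem}\label{lem:refine}
Let $\M$ be a model over $K$, and fix $h$ and $\eps>0$. If $\M'$ is a model over $K$ of height at most $h$ and sufficiently small mesh, then there is a linear map $\pi\colon\R^{V'}\to\R^V$ such that
\begin{enumerate}[(i)]
\item $\pi v'$ is a convex combination of vertices $v$ with $W'_{v'}\subset W_v$, for each $v'\in V'$;
\item $\|\pi\theta'-\theta\|<\eps$;
\item $\pi\sigma'v'=\sigma\pi v'$ whenever $W'_{v'}$ meets $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p_i$ be the sum of the $\theta_v$ of color $i$, and let $p=(p_0,\dots,p_n)$. By \eqref{eq:equiv}, $p\circ T=p$ on $K$. Let $\omega$ bound the oscillations of all $\theta_v$ and $p_i$ on the sets $W'_{v'}$, and put $\tau=(h+1)\omega$. We can make $\tau$ as small as we wish.

If $W'_{v'}$ misses $K$, let $t(v')$ be any value of $p$ on $W'_{v'}$. Otherwise define recursively $t(v')=t(\sigma'v')$. In the second case $p$ takes a common value on $W'_{v'}$ and $W'_{\sigma'v'}$. Hence $|t_i(v')-p_i|\le\tau$ on $W'_{v'}$ for all $v'$ and $i$.

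Let $s(v')$ be the probability vector proportional to $(\max\{t_i(v')-2\tau,0\})_i$. If $s_i(v')>0$, then $p_i>\omega$ on $W'_{v'}$. So there is a unique vertex $v=v_i(v')$ of color $i$ with $W'_{v'}\subset W_v$. Put
\[
\pi v'=\sum_{i:\ s_i(v')>0}s_i(v')\,v_i(v').
\]
Then (i) holds, and $|\pi v'-\theta(x)|=|s(v')-p(x)|=O(\tau)$ for $x\in W'_{v'}$, which gives (ii).

For (iii) take $x\in W'_{v'}\cap K$. We have $s(\sigma'v')=s(v')$. If $s_i(v')>0$, then $Tx$ lies in both $W_{\sigma v_i(v')}$ and $W_{v_i(\sigma'v')}$, so these two vertices coincide by (M1).
\end{proof}

\subsection{Realizations}
A \emph{realization} over $K$ is a triple $\RR=(\M,a,G)$, where $\M$ is a model over $K$, $G\in\Diff$, and $a\colon V\to\R^N$ satisfies:
\begin{enumerate}
\item[(R1)] any $2n+2$ or fewer distinct points of $a(V)$ are affinely independent;
\item[(R2)] if $a(v)=a(w)$ and $v\ne w$, then neither $v$ nor $w$ is active.
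\end{enumerate}
These conditions imply that $a$ is bi-Lipschitz on $P^*$, and that $a(s)=a(t)$ with $s\in P$, $t\in P^*$ forces $s=t$. We associate with $\RR$ the maps
\[
\Phi=Ga\theta\colon X\to\R^N,\qquad f\colon Ga(P^*)\to\R^N,\quad f(Ga(s))=Ga(\sigma s).
\]
The map $f$ is Lipschitz, its domain is thin, and $\Phi\circ T=f\circ\Phi$ on $K$. An $f$-orbit staying in $Ga(P^*)$ would give a $\sigma$-orbit staying in $P^*$, which is impossible. So Proposition~\ref{prop:exp} applies to $f$.

We call $\RR$ \emph{$(\lambda,\eta)$-contracting} if $|f(u)-f(u')|\le\lambda|u-u'|$ whenever $|u-u'|\le2\eta$. A set $D\subset X$ is \emph{frozen} in $\RR$ if $a$ is constant on $\{v:W_v\cap D\neq\emptyset\}$. In that case $\Phi$ is constant on $D$.

\begin{prop}\label{prop:step}
Let $\RR$ be a $(\lambda,\eta)$-contracting realization over $K$, where $0<\lambda\le1$ and $\eta>0$. Let $K'$ be transient, and let $D_1,\dots,D_r$ be pairwise disjoint compact sets which are frozen in $\RR$ and miss $K'$. Let $F\subset X$ be finite and $\lambda',\eps>0$. Then there is a realization $\RR'$ over $K'$, which is $(\lambda',\eta')$-contracting for some $\eta'>0$, such that
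\begin{enumerate}
\item $\|\Phi'-\Phi\|<\eps$;
\item $\Phi'[Tx,Ty]\le11\lambda\,\Phi'[x,y]$ whenever $x,y\in K\cap K'$ and $\Phi[x,y]\le\eta$;
\item each $D_i$, and some neighborhood of each point of $F$, is frozen in $\RR'$;
\item if $\Phi'(x)=\Phi'(y)$, then $d(x,y)<\eps$ or $x,y$ are within $\eps$ of the same $D_i$.
\end{enumerate}
\end{prop}
\begin{proof}
We change $\Phi$ four times, each time by less than $\eps/4$.

\emph{Step 1: refinement.} Take a model $\M'$ over $K'$ from Lemma~\ref{lem:model}, for the set $F$ and a very small mesh, less than $\eps$. Take $\pi$ from Lemma~\ref{lem:refine}, applied over $K\cap K'$. Put $b=a\pi$ and $\Psi_0=Gb\theta'$. We may assume that $\|\Psi_0-\Phi\|<\min\{\eps/4,\eta/2\}$. For $x\in K\cap K'$ we have $\pi\theta'(x)\in P^*$ and $\pi\theta'(Tx)=\sigma\pi\theta'(x)$, so $\Psi_0(Tx)=f(\Psi_0(x))$. Thus, if $E$ denotes the set of pairs in (2),
\begin{equation}\label{eq:psi0}
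\Psi_0[Tx,Ty]\le\lambda\Psi_0[x,y]\quad\text{on }E.
\end{equation}
We may also assume that the sets $\{v':W'_{v'}\cap D_i\ne\emptyset\}$ are pairwise disjoint and contain no active vertex. By Lemma~\ref{lem:refine}(i), $b$ is constant on each of them. Collapse each of these sets to one element and call the resulting quotient $\bar V$. We regard functions on $\bar V$ also as functions on $V'$.

\emph{Step 2: general position.} We claim that there are $e\colon\bar V\to\R^N$ and $c>0$ such that, for all small $t\ge0$,
\begin{equation}\label{eq:gp}
|(b+te)\xi|\ge c\,(|b\xi|+t|\xi|)
\end{equation}
for every $\xi\in\R^{\bar V}$ with coordinate sum $0$ and at most $2n+2$ nonzero coordinates.

These $\xi$ form finitely many linear spaces $H$ of dimension at most $N$. Write $H=H_0\oplus H_1$ with $H_0=H\cap\ker b$. The linear map $B(\xi_0+\xi_1)=e\xi_0+b\xi_1$ on $H$ is injective for some $e$, because $\dim H\le N$. Hence it is injective for an open dense set of $e$, and one $e$ serves all $H$. The claim follows from the identity $(b+te)\xi=B(t\xi_0+\xi_1)+te\xi_1$.

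Put $a_t=b+te$ and $\Psi_t=Ga_t\theta'$. For small $t>0$, \eqref{eq:gp} shows that $a_t$ is injective on $\bar V$ and satisfies (R1) and (R2). Let $x,y\in K\cap K'$ and $\xi=\theta'(x)-\theta'(y)$. This vector is supported on at most $2n+2$ active vertices, and
\[
a_t\theta'(Tx)-a_t\theta'(Ty)=a\sigma\pi\xi+te\sigma'\xi.
\]
Since $\pi\xi$ is a difference of two points of $P^*$, the norm of $a\sigma\pi\xi$ is at most a constant times $|a\pi\xi|=|b\xi|$. As $G$ is bi-Lipschitz, \eqref{eq:gp} gives a constant $C\geq1$, \emph{independent of small $t$}, with
\begin{equation}\label{eq:C}
\Psi_t[Tx,Ty]\le C\,\Psi_t[x,y]\qquad(x,y\in K\cap K').
\end{equation}

\emph{Step 3: removing the constant $C$.} Apply Proposition~\ref{prop:exp} to $f$ and $C$, with $\delta<\min\{\lambda,\eps/4\}$, and obtain $g$ and $\eta_1$. Only now fix $t>0$, so small that $\|\Psi_t-\Psi_0\|<\min\{\eps,\lambda\eta_1\}/4$.

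Let $(x,y)\in E$. The pair $(\Psi_t(x),\Psi_t(Tx))$ is within $\eta_1$ of the graph of $f$, and \eqref{eq:C} holds. If $\Psi_t[x,y]\ge\eta_1$, then \eqref{eq:psi0} gives $\Psi_t[Tx,Ty]\le2\lambda\Psi_t[x,y]$, and we use the first bound of Proposition~\ref{prop:exp}. If $0<\Psi_t[x,y]<\eta_1$, we use the second. If $\Psi_t[x,y]=0$, then $\Psi_t[Tx,Ty]=0$. In all cases
\begin{equation}\label{eq:five}
(g\Psi_t)[Tx,Ty]\le5\lambda\,(g\Psi_t)[x,y].
\end{equation}

\emph{Step 4: contraction over $K'$.} Let $\tilde f$ be the Lipschitz map associated with the realization $(\M',a_t,gG)$. Apply Proposition~\ref{prop:exp} to $\tilde f$, with $C$ a Lipschitz constant of $\tilde f$ and $\delta<\min\{\lambda,\lambda',\eps/4\}$, and obtain $g'$. Put $\RR'=(\M',a_t,g'gG)$. By the second bound of that proposition, $\RR'$ is $(\lambda',\eta')$-contracting for some $\eta'$. The first bound and \eqref{eq:five} give (2).

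Properties (1) and (3) hold by construction. If $\Phi'(x)=\Phi'(y)$, then by (R1) there are $v,w\in V'$ with $x\in W'_v$, $y\in W'_w$ and $a_t(v)=a_t(w)$. Since $a_t$ is injective on $\bar V$, this gives (4).
\end{proof}

\subsection{The embedding theorem}

\begin{thm}\label{thm-A}
Let $T$ be a light continuous self-map of a compact metric space $X$ with $\dim X\le n$. Then $(X,T)$ embeds in $\R^{2n+1}$ with vanishing derivative if and only if all its periodic orbits are attracting. The embedded map extends to a differentiable surjection of $\R^{2n+1}$ whose derivative is zero on the copy of $X$.
\end{thm}
\begin{proof}
Necessity follows from Theorem~\ref{thm-C}, and the extension from Lemma~\ref{lem:ext}. Suppose that all periodic orbits are attracting, and take $\ell_z$ and $K_m$ from Lemmas~\ref{lem:lyap} and~\ref{lem:exh}. Choose $r_m$ decreasing to $0$ so that the closed $r_m$-neighborhood $L_m$ of $K_m$ is transient and $\ell_z>2^{-m-1}$ on $L_m$ for $z\in\Per_m$. Put $\lambda_m=2^{-m}$, $L_0=\emptyset$ and $\eta_0=1$. Let $\RR_0$ be a realization with a single, inactive vertex.

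We construct $(\lambda_m,\eta_m)$-contracting realizations $\RR_m$ over $L_m$, with $0<\eta_m\le\eta_{m-1}$, and numbers $c_z=c_{Tz}\in(0,\frac12]$ for $z\in\Per$, such that for $m\ge1$:
\begin{enumerate}[(a)]
\item $\|\Phi_m-\Phi_{m-1}\|\le\lambda_{m-1}\eta_{m-1}/8$;
\item $\Phi_m[Tx,Ty]\le11\lambda_{m-1}\Phi_m[x,y]$ if $x,y\in L_{m-1}\cap L_m$ and $\Phi_{m-1}[x,y]\le\eta_{m-1}$;
\item $D_m(z)=\{\ell_z\le c_z2^{-m}\}$ is frozen in $\RR_m$ for $z\in\Per_m$;
\item $\Phi_m[x,y]\ge\eta_m$ if $x\in K_m$ and $d(x,y)\ge r_{m+1}$;
\item $\Phi_m[z,y]\ge\eta_m$ if $z\in\Per_{m-1}$ and $\ell_z(y)\ge c_z2^{1-m}$.
\end{enumerate}
To get $\RR_m$, apply Proposition~\ref{prop:step} to $\RR_{m-1}$ with $K'=L_m$, $F=\Per_m$, $\lambda'=\lambda_m$ and the sets $D_m(z)$, $z\in\Per_{m-1}$. For small $\eps$ we obtain (a) and (b), and by (4) the function $\Phi_m[\cdot,\cdot]$ is positive on the compact sets of pairs in (d) and (e). So (d) and (e) hold once $\eta_m$ is small. By (3), condition (c) holds if we choose $c_z$ small for the points $z$ of period $m$.

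By (a), the maps $\Phi_m$ converge uniformly to a map $\Phi$ with $\|\Phi-\Phi_m\|\le\lambda_m\eta_m/4$. Therefore $\Phi_m[x,y]\ge\eta_m$ implies
\begin{equation}\label{eq:lim}
\Phi[x,y]\ge\tfrac12\Phi_m[x,y]>0,\qquad\frac{\Phi[Tx,Ty]}{\Phi[x,y]}\le2\,\frac{\Phi_m[Tx,Ty]}{\Phi_m[x,y]}+\lambda_m.
\end{equation}
Every pair of distinct points falls under (d) or (e) for all large $m$. Hence $\Phi$ is an embedding.

Let $x$ be nonperiodic and take any $m$ with $x\in K_m$. Let $y\ne x$ be so close to $x$ that $\Phi_m[x,y]<\eta_m$. There is a least $k\ge m$ with $\Phi_{k+1}[x,y]\ge\eta_{k+1}$. Since $\Phi_k[x,y]<\eta_k$, condition (d) gives $d(x,y)<r_{k+1}$, so $x,y\in L_k\cap L_{k+1}$. By (b) and \eqref{eq:lim},
\[
\Phi[Tx,Ty]\le(22\lambda_k+\lambda_{k+1})\Phi[x,y]\le23\lambda_m\Phi[x,y].
\]
As $m$ can be arbitrarily large, the derivative vanishes at $x$.

Let $z$ be periodic and let $y\neq z$ be close to $z$. Define $m$ by $c_z2^{1-m}\le\ell_z(y)<c_z2^{2-m}$, so that $m\to\infty$ as $y\to z$. Near $z$ we have $\ell_{Tz}(Ty)\le\ell_z(y)/4$. Thus $Ty\in D_m(Tz)$, and $\Phi_m[Tz,Ty]=0$ by (c). Now (e) and \eqref{eq:lim} give $\Phi[Tz,Ty]\le\lambda_m\Phi[z,y]$, so the derivative vanishes at $z$.
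\end{proof}

Applying the theorem to an irrational rotation of the circle gives the following.

\begin{cor}\label{cor-B}
There is a simple closed curve in $\R^3$ which carries a minimal homeomorphism with vanishing derivative.
\end{cor}

\begin{prop}\label{prop:sharp}
In Theorem~\ref{thm-A} the number $2n+1$ cannot be lowered, even for periodic point free homeomorphisms. Moreover, there is a periodic point free surjection of a one-dimensional compact metric space which embeds with vanishing derivative in no Euclidean space.
\end{prop}
\begin{proof}
Let $(C,R)$ be the $2$-adic odometer. By the van Kampen--Flores theorem, the $n$-skeleton $Y$ of the $(2n+2)$-simplex does not embed in $\R^{2n}$. So $(C\times Y,R\times\id)$ proves the first claim.

For the second, take a continuous surjection $q\colon C\to C\times[0,1]$ and put $T(c,c',t)=(Rc,q(c'))$ on $X=C\times C\times[0,1]$. Every fiber of $T$ contains an arc. Suppose $X$ is embedded in a Euclidean space so that $T$ has vanishing derivative, and let $s\in[1,\infty)$ be its Hausdorff dimension. The compact sets
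\[
X_m=\{x\in X:|Tx-Ty|\le m|x-y|\text{ for all }y\in X\}
\]
cover $X$, and $T$ is Lipschitz on each. Eilenberg's inequality \cite[2.10.25]{Fed} for Hausdorff measures gives
\[
\int^*\mathcal H^1(X_m\cap T^{-1}y)\,d\mathcal H^{s-1/2}(y)\le\mathrm{const}\cdot\mathcal H^{s+1/2}(X_m)=0.
\]
Hence $\mathcal H^1(T^{-1}y)=0$ for $\mathcal H^{s-1/2}$-almost every $y\in X$. No $y$ has this property, so $\mathcal H^{s-1/2}(X)=0$. This contradicts the definition of $s$.
\end{proof}

\section{A union of odometers without (LRS)}
Following \cite{DL}, for positive integers $s_m$ we consider the unit spheres $S^{2s_m-1}\subset\mathbb C^{s_m}$ and the system
\begin{equation}\label{eq:X}
X=\prod_{m\ge1}S^{2s_m-1},\qquad T\bigl((x_m)_m\bigr)=\bigl(e^{2\pi i/2^m}x_m\bigr)_m.
\end{equation}
The map $T$ is an isometry for the metric $\sum2^{-m}|x_m-y_m|$. Its iterates extend to a free action of the group $\Gamma$ of $2$-adic integers, and its orbit closures are the $\Gamma$-orbits.

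Let $\dd=(d_k)_{k\ge0}$ be a sequence of nonnegative integers. A \emph{$\dd$-family} is a sequence of continuous maps $F_k\colon X\to\R^{d_k}$. It \emph{collapses} a point $x$ if, for every $k$, the sequence $(F_k(T^ix))_{i\in\Z}$ is $2^k$-periodic. Dranishnikov and Levin \cite{DL} proved the next statement for one $k$ at a time, using the equivariant Sullivan conjecture. We follow their inductive choice of spheres, but use the Segal conjecture to treat all $k$ at once.

For a cyclic group $G$, a real representation $V$ and a finite $G$-complex $Y$, let $\pi^V_G(Y)$ be the group of stable $G$-maps from $Y_+$ to the one-point compactification $S^V$, stabilized over all representations. It is a finitely generated module over the Burnside ring $A(G)$. Let $I\subset A(G)$ be the augmentation ideal. The Segal conjecture, proved by Carlsson \cite{Car}, says in the form given in \cite{AHJM} that the projections induce an isomorphism of pro-groups
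\[
\{\pi_G^V(Y)/I^r\pi^V_G(Y)\}_r\cong\{\pi_G^V(Y\times S^{2s-1})\}_s,
\]
where $G$ acts freely on the spheres by roots of unity. We need only this consequence:
\begin{itemize}
\item[(S)] for every $r$ there is $s$ such that the kernel of $\pi^V_G(Y)\to\pi^V_G(Y\times S^{2s-1})$ is contained in $I^r\pi^V_G(Y)$.
\end{itemize}

\begin{prop}\label{prop:BU}
For every $\dd$ the numbers $s_m$ can be chosen so that every $\dd$-family collapses some point of $X$.
\end{prop}
\begin{proof}
Let $G_m=\Z/2^m\Z$ act on the product $X_m$ of the first $m$ spheres. For $k\le m$ regard $\R^{G_k}$ as the space of $2^k$-periodic functions on $G_m$, and put
\[
V_m=\bigoplus_{k<m}\bigl(\R^{G_m}/\R^{G_k}\bigr)^{d_k}.
\]
Let $e_m\in\pi^{V_m}_{G_m}(X_m)$ be the Euler class, represented by the map sending $X_m$ to $0\in S^{V_m}$. Call an element of a Burnside ring \emph{odd} if its virtual cardinality is odd. We choose the $s_m$ so that no odd element annihilates $e_m$. This holds for $e_0=1\in\Z$.

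Suppose it holds for $m$. Let $G=G_{m+1}$, and let $H$ be its subgroup of order two, which acts trivially on $X_m$. Let $e$ be the Euler class in $\Pi=\pi_G^{V_{m+1}}(X_m)$. Since $V_{m+1}^H=V_m$, restricting stable maps to $H$-fixed points sends $\alpha e$ to $\alpha^He_m$, for $\alpha\in A(G)$. If $\alpha$ is odd, so is $\alpha^H$. Hence no odd element annihilates $e$.

The elements of even cardinality form a maximal ideal $\mathfrak m\supset I$ of $A(G)$. By Krull's intersection theorem, $e\notin\mathfrak m^r\Pi$ for some $r$. Odd elements $\alpha$ are invertible modulo $\mathfrak m^r$, so $\alpha e\notin I^r\Pi$ for all of them. The number $s_{m+1}=s$ given by (S) therefore completes the induction.

In particular $e_m\ne0$. So every equivariant map $\phi\colon X_m\to V_m$ has a zero, since otherwise $t\phi$, $t\in[0,\infty]$, would be a null-homotopy of $e_m$. Given a $\dd$-family, fix the coordinates beyond the $m$-th arbitrarily, denote them by $*$, and apply this to the map
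\[
y\mapsto\bigl([\,g\mapsto F_k(gy,*)\,]\bigr)_{k<m}.
\]
We get a zero $y^{(m)}\in X_m$. Any limit point of the sequence $(y^{(m)},*)$ is collapsed by the family.
\end{proof}

\begin{thm}\label{thm-D}
There is an isometry of a compact connected metric space, all of whose orbit closures are $2$-adic odometers, which has (LRS) in no equivalent metric.
\end{thm}
\begin{proof}
Let $\dd^j$ be the sequence whose $k$-th term is $0$ for $k<j$ and $2^{(k(k+1)-j(j+1))/2}$ for $k\ge j$. Then
\[
\dd^j=\mathbf e^j+2^{j+1}\dd^{j+1},
\]
where $\mathbf e^j$ has $1$ in place $j$ and zeros elsewhere. Take the system \eqref{eq:X} given by Proposition~\ref{prop:BU} for $\dd^0$.

Call $A\subset X$ \emph{$\dd$-small} if some $\dd$-family collapses no point of $A$. This property depends only on $\Gamma A$, and $X$ is not $\dd^0$-small. We need two facts.
\begin{enumerate}[(i)]
\item The union of a $\dd$-small set and a $\dd'$-small set is $(\dd+\dd')$-small.
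\item Let $u\colon X\to[0,1]$ be continuous, $\Gamma$-invariant and positive on $A$. If $A\cap\{u\ge\eps\}$ is $\dd$-small for every $\eps>0$, then $A$ is $2\dd$-small.
\end{enumerate}
For (i), juxtapose the two families. For (ii), take for each $r\ge0$ a $\dd$-family $(F^r_k)_k$, with $\|F_k^r\|\le1$, which collapses no point of $A\cap\{u\ge2^{-r-1}\}$. Take a continuous $\beta_r\colon\R\to[0,2^{-r}]$ which is positive exactly on $(2^{-r-1},2^{-r+1})$. Form the sums $\sum_r\beta_r(u)F_k^r$ separately over even and over odd $r$. Along the orbit of a point of $A$, one of these two families is a nonzero multiple of a single family $(F^r_k)_k$ that does not collapse the point. This proves (ii).

Suppose $T$ has (LRS) in an equivalent metric. By Theorem~\ref{thm-C} there are open sets $C_0\supset C_1\supset\cdots$ with empty intersection, each meeting every $\Gamma$-orbit. Put $\Gamma_j=2^j\Gamma$. We construct sets $X=A_0\supset A_1\supset\cdots$ such that
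\begin{itemize}
\item $A_j$ is not $\dd^j$-small;
\item $A_j$ is a union of $\Gamma_j$-orbits, each of which meets all the sets $C_m$;
\item $\overline{A_{j+1}}\subset C_j$.
\end{itemize}

Given $A_j$, take a continuous $\varphi\colon X\to[0,1]$ with $\{\varphi>0\}=C_j$. The set of $x$ for which $\varphi$ is nonconstant on $\Gamma_jx$ is $\mathbf e^j$-small. By (i), the set
\[
A'=\{x\in A_j:\varphi\text{ is constant on }\Gamma_jx\}
\]
is not $2^{j+1}\dd^{j+1}$-small. We have $\varphi>0$ on $A'$, because each $\Gamma_j$-orbit in $A_j$ meets $C_j$.

Let $u_1(x)\le\dots\le u_{2^j}(x)$ be the maxima of $\varphi$ on the $2^j$ orbits of $\Gamma_j$ contained in $\Gamma x$. The functions $u_i$ are continuous and $\Gamma$-invariant, and the sets $\{\varphi=u_i\}$ cover $A'$. By (i) and (ii) there are $i$ and $\eps>0$ such that the $\Gamma_j$-invariant set
\[
A''=A'\cap\{\varphi=u_i\}\cap\{u_i\ge\eps\}
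\]
is not $\dd^{j+1}$-small. Its closure lies in $C_j$. Each $\Gamma_j$-orbit in $A''$ consists of two $\Gamma_{j+1}$-orbits, and at least one of them meets all the $C_m$, since these sets decrease. Let $A_{j+1}$ be the union of all such $\Gamma_{j+1}$-orbits. Then $\Gamma A_{j+1}=\Gamma A''$, so $A_{j+1}$ is as required.

The sets $A_j$ are nonempty, so by compactness $\emptyset\ne\bigcap_j\overline{A_j}\subset\bigcap_jC_j$. This is a contradiction.
\end{proof}

Theorem~\ref{thm-A} and Proposition~\ref{prop:sharp} leave the following open.

\begin{que}
Which maps of finite-dimensional compact metric spaces that are not light embed with vanishing derivative in some Euclidean space?
\end{que}

\end{document}
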